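\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\DeclareMathOperator*{\res}{res}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title{Hurwitz numbers of the projective plane and topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Natanzon and Orlov showed that weighted Hurwitz numbers of $\RP$ are generated by hypergeometric tau functions of the BKP hierarchy. We compute the genus expansion of these tau functions. The contribution of the connected covering surfaces with a given Euler characteristic is a finite sum of contour integrals of differentials produced by topological recursion. The spectral curve is a rational curve with an involution, and the bidifferential is anti-invariant. For simple coverings the curve is given by Kepler's equation, and the generating series of all genera are expressed through one Kapteyn series and its derivatives. We deduce the large degree asymptotics of the number of simple coverings of $\RP$ by any fixed surface. The constants in this asymptotics are one half of the Bender--Canfield constants for orientable and non-orientable maps.
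\end{abstract}

\textbf{Key words:} Hurwitz numbers, projective plane, BKP hierarchy, topological recursion, Kapteyn series, Painlev\'e I equation

\section{Introduction}

Okounkov \cite{Ok} identified the generating series of double Hurwitz numbers of the sphere with a Toda tau function, and this was extended to weighted Hurwitz numbers in \cite{HO,GPH}. For the sphere, integrability was followed by an explicit solution: the genus expansion of the tau function is produced by topological recursion \cite{EO} on a rational curve. This was conjectured for simple Hurwitz numbers in \cite{BM}, proved in \cite{EMS}, and extended to weighted numbers in \cite{ACEH,BDKS,BCCG}. The growth of the simple Hurwitz numbers of fixed genus is also known; it is governed by the Painlev\'e I equation, see \cite{DYZ}.

For the projective plane the first of these steps was made by Natanzon and Orlov \cite{NO1,NO2}. They showed that weighted sums of Hurwitz numbers of $\RP$ are generated by
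\begin{equation}\label{tau}
\tau=\sum_\lambda t^{|\lambda|}\,r_\lambda\,s_\lambda(\bp/\hbar),\qquad
r_\lambda=\prod_{(i,j)\in\lambda}G\bigl(\hbar(j-i)\bigr),
\end{equation}
which is a tau function of the BKP hierarchy of Kac and van de Leur \cite{KvdL,OST}. The main result of \cite{NO1} concerns the weights
\begin{equation}\label{G}
G(y)=e^{\beta y}\,\frac{\prod_i(1+a_iy)}{\prod_j(1+b_jy)},
\end{equation}
and general weights are treated in \cite{NO2}. One has $\log\tau=\sum_{\chi\le2}\hbar^{-\chi}F_\chi$, where $F_\chi$ counts connected covering surfaces of Euler characteristic $\chi$. As far as we know, the series $F_\chi$ for non-orientable coverings have not been computed, even for simple coverings of $\RP$ by itself. There are results on integrability and on a refined recursion for $b$-Hurwitz numbers \cite{CD,BCD,CDO}, but those numbers come from Jack polynomials and count different coverings.

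In this paper we compute all $F_\chi$. The main result, Theorem \ref{Th-TR}, is the formula
\begin{equation}\label{main}
F_\chi=\sum_{2g+n=2-\chi}\frac1{n!}\oint\!\cdots\!\oint\omega_{g,n}(z_1,\dots,z_n)\prod_{i=1}^n\frac12\log\frac{x(z_i)+t}{x(z_i)-t}.
\end{equation}
Here and below every sign $\oint$ includes the factor $1/2\pi i$. The differentials $\omega_{g,n}$ come from the ordinary topological recursion on an explicit rational curve $(x,y)$ with the involution $z\mapsto t^2/z$, and with
\[
\omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}+\frac{t^2\,dz_1dz_2}{(z_1z_2-t^2)^2}.
\]
For simple coverings we obtain closed formulas in every genus (Theorem \ref{Th-simple}) and the large degree asymptotics (Theorem \ref{Th-as}). For example, the number of simple coverings of degree $d\equiv\chi \pmod 2$ by the non-orientable surface with $\chi=2-2g$ is asymptotic to
\[
\tfrac12\,\mathsf p_g\,(d-\chi)!\;d^{(5g-7)/2}\,(2\sqrt e)^d ,
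\]
where $\mathsf p_g$ is the constant found by Bender and Canfield \cite{BC} in the enumeration of non-orientable maps.

Let us explain why a recursion with integer genus can count non-orientable surfaces. Cutting $\RP$ along a projective line gives a disc, whose coverings are counted by the Hurwitz theory of the sphere. The preimage of the line consists of two-sided and one-sided curves. Along a two-sided curve, two boundary circles of equal degree are glued together. The sum over such gluings is a Gaussian average. It preserves the loop equations and changes only the curve and $\omega_{0,2}$. A one-sided curve closes a single boundary circle of odd degree. These curves produce the $n$ integrals in (\ref{main}).

Several ideas are taken from earlier work. The heat operator relating the sphere to $\RP$ appears in \cite{NO1}. The use of loop equations together with a reflection condition comes from the $O(n)$ model \cite{BE,BEO}, and Gaussian convolutions of solutions of loop equations are studied in \cite{BS}. Our curve is modelled on the solution of the dispersionless Toda string equations for the weight $G^2$, compare \cite{Tak,BCCG}. The passage from the BKP equation to the constants $\mathsf p_g$ follows the plan used by Carrell \cite{Car} for triangulations.

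Section \ref{S-weighted} recalls the Hurwitz numbers and writes (\ref{tau}) as a Gaussian average. Section \ref{S-curve} describes the spectral curve and states the main theorem, which is proved in Section \ref{S-proof}. Sections \ref{S-simple} and \ref{S-as} treat simple coverings. Two calculations are placed in the Appendices.

\section{Weighted sums of Hurwitz numbers}\label{S-weighted}

\subsection{Hurwitz numbers}

Coverings are always counted with the weight $1/|\mathrm{Aut}|$. The number of $d$-fold coverings of $\RP$, connected or not, with profiles $\Delta^{(1)},\dots,\Delta^{(k)}$ over $k$ fixed points is
\begin{equation}\label{Frob}
\frac1{d!}\,\#\{\gamma^2\gamma_1\cdots\gamma_k=1\}
=\sum_{|\lambda|=d}\frac{\dim\lambda}{d!}\prod_{i=1}^k\varphi_\lambda(\Delta^{(i)}).
\end{equation}
Here $\gamma,\gamma_i\in S_d$, the permutation $\gamma_i$ has cycle type $\Delta^{(i)}$, and $\varphi_\lambda(\Delta)$ is the eigenvalue of the class sum of $\Delta$ in the representation $\lambda$. With $\Gamma=(2,1^{d-2})$ we have the standard identities
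\begin{gather*}
s_\lambda(\bp)=\frac{\dim\lambda}{d!}\sum_\Delta\varphi_\lambda(\Delta)\,\bp_\Delta,\qquad
\sum_{(i,j)\in\lambda}(j-i)=\varphi_\lambda(\Gamma),\\
\prod_{(i,j)\in\lambda}\bigl(1+a(j-i)\bigr)=\sum_\Delta a^{d-\ell(\Delta)}\varphi_\lambda(\Delta).
\end{gather*}
So (\ref{tau}) counts coverings with one arbitrary profile $\Delta$, recorded by $\bp_\Delta=\prod p_{\Delta_i}$. The factor $e^{\beta y}$ in (\ref{G}) adds simple branch points. A factor $1+ay$ adds one branch point with any profile, and a factor $(1+by)^{-1}$ adds the alternating sums of \cite{NO1}. By the Riemann--Hurwitz formula a covering surface of Euler characteristic $\chi$ comes with $\hbar^{-\chi}$. Connected coverings are generated by
\[
\F=\log\tau=\sum_{\chi\le2}\hbar^{-\chi}F_\chi(t,\bp).
\]

\subsection{The crosscap as a Gaussian average}

Let $\xi=(\xi_1,\xi_2,\dots)$ be a second set of power sums, and put $\kappa=t^2$. We use the notation
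\[
Z(\xi)=\sum_\lambda r_\lambda\,s_\lambda(\xi)\,s_\lambda(\bp/\hbar),\qquad
\alpha_m=m\frac{\partial}{\partial\xi_m},\qquad
\E f=\exp\Bigl(\sum_{m>0}\frac{\kappa^m}{2m}\alpha_m^2\Bigr)f\Big|_{\xi=0}.
\]
Thus $\E$ is the formal Gaussian average with $\E\,\xi_m^2=m\kappa^m$. It takes values in power series in $\kappa$, and
\begin{equation}\label{parts}
\E[\xi_mf]=\kappa^m\,\E[\alpha_mf].
\end{equation}
Littlewood's identity \cite[I.5, Example 4]{Mac} reads
\begin{equation}\label{Littlewood}
\sum_\lambda s_\lambda(\bp)=\exp\Bigl(\sum_{m>0}\frac{p_m^2}{2m}+\sum_{m\ \rm odd}\frac{p_m}m\Bigr).
\end{equation}
Replace $p_m$ by $t^m\alpha_m$ and use the orthonormality of the Schur functions. This gives $\tau=\E\,Z(\xi+\mathbf q)$, where $q_m=t^m$ for odd $m$ and $q_m=0$ for even $m$.

The series $Z$ counts coverings of the sphere. Hence a term of $\log Z$ of degree $n$ in $\xi$ carries a power $\hbar^{2g-2+n}$ with an integer $g\ge0$. By Wick's theorem, $\log\E\,Z(\xi+\mathbf q)$ is a sum over connected graphs with these terms as vertices. A graph with $n$ free legs carries $\hbar^{2g-2+n}$, where $g$ is the sum of the genera of its vertices plus its number of independent cycles. So for arbitrary $\mathbf q$
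\[
\log\E\,Z(\xi+\mathbf q)=\sum_{g,n\ge0}\frac{\hbar^{2g-2+n}}{n!}\sum_{m_1,\dots,m_n>0}C_g(m_1,\dots,m_n)\prod_{i=1}^n\frac{q_{m_i}}{m_i},
\]
where the $C_g$ are power series in $\kappa$. Consequently
\begin{equation}\label{F-C}
F_\chi=\sum_{2g+n=2-\chi}\frac1{n!}\sum_{m_i\ \rm odd}C_g(m_1,\dots,m_n)\prod_{i=1}^n\frac{t^{m_i}}{m_i}.
\end{equation}
The term $C_g(\emptyset)$ with $n=0$ vanishes at $t=0$. Since $t\partial_t\,\E Z=\sum_m\kappa^m\,\E[\alpha_m^2Z]$, it satisfies
\begin{equation}\label{C-empty}
t\partial_t\,C_g(\emptyset)=\sum_{m>0}\kappa^m\Bigl(C_{g-1}(m,m)+\sum_{g_1+g_2=g}C_{g_1}(m)\,C_{g_2}(m)\Bigr).
\end{equation}

\section{Spectral curves and topological recursion}\label{S-curve}

\subsection{The recursion}

Let $\omega_{0,1}=y\,dx/x$. Choose finitely many simple zeros $a$ of $dx/x$ at which $y$ is holomorphic and $dy\ne0$. Let $\sigma$ be the local involution near $a$ that preserves $x$. Let $\omega_{0,2}$ be a symmetric bidifferential which differs from $dz_1dz_2/(z_1-z_2)^2$ by a holomorphic one near these points. For a set $I$ of $n$ indices put
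\begin{align*}
\mathcal L_{g,I}(z)&=\omega_{g,n+1}(z,z_I)+\omega_{g,n+1}(\sigma z,z_I),\\
\Q_{g,I}(z)&=\omega_{g-1,n+2}(z,\sigma z,z_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma z,z_{I_2}).
\end{align*}
Let $\Q'_{g,I}$ be $\Q_{g,I}$ without the terms containing $\omega_{0,1}$. The differentials with $2g-2+n>0$, called stable, are defined by
\begin{equation}\label{TR}
\omega_{g,n+1}(z_0,z_I)=\frac12\sum_a\res_{z=a}\frac{\int_z^{\sigma z}\omega_{0,2}(z_0,\cdot)}{\omega_{0,1}(\sigma z)-\omega_{0,1}(z)}\,\Q'_{g,I}(z).
\end{equation}
They are symmetric and satisfy the \emph{loop equations}: at each $a$, the form $\mathcal L_{g,I}$ vanishes and the quadratic differential $\Q_{g,I}$ vanishes to second order \cite{EO,BEO,BS}.

\subsection{The sphere}

Let $G$ be a non-constant weight (\ref{G}), and let $\bp=(p_1,\dots,p_K,0,\dots)$ with $p_K\neq0$. Put
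\[
S(z)=\sum_{k=1}^Kp_kz^k,\qquad X(z)=\frac z{G(S(z))}.
\]
We make two assumptions of general position.
\begin{itemize}
\item[(G1)] The rational form $dX/X$ has a pole at $\infty$, and all its zeros are simple.
\item[(G2)] $S'(z)\ne0$ whenever $S(z)$ is a zero or a pole of $G$.
\end{itemize}
Let $R$ be the set of zeros of $dX/X$. They are the solutions of $zS'(z)\,(G'/G)(S(z))=1$, so $S'\ne0$ on $R$.

\begin{Proposition}[{\cite[Section 1.3, Family I]{BDKS}}]\label{P-sphere}
Let $\omega^0_{g,n}$ be given by (\ref{TR}) with $x=X$, $y=S$, $\omega^0_{0,2}=dz_1dz_2/(z_1-z_2)^2$ and $a\in R$. Then near the origin, with $X_i=X(z_i)$,
\[
\omega^0_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}
=\sum_{m_i>0}[\hbar^{2g-2+n}]\,\alpha_{m_1}\cdots\alpha_{m_n}\log Z\big|_{\xi=0}\;\prod_{i=1}^nX_i^{m_i}\frac{dX_i}{X_i}.
\]
The stable $\omega^0_{g,n}$ are rational, with poles only in $R$.
\end{Proposition}

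\subsection{The projective plane}

Fix $\rho>0$ so small that the disc $|z|\le2\rho$ misses $R$ and is mapped by $S$ into an open disc around $0$ free of zeros and poles of $G$. For small $\kappa$, and $(c_0,\dots,c_K)$ close to $(0,p_1,\dots,p_K)$, put
\[
y(z)=c_0+\sum_{k=1}^Kc_k\bigl(z^k+\kappa^kz^{-k}\bigr).
\]
In the annulus $|\kappa|/2\rho<|z|<2\rho$ the function $\log G(y)$ is holomorphic and invariant under $z\mapsto\kappa/z$. So its Laurent series has the form
\[
\log G(y(z))=\phi_0+\phi(z)+\phi(\kappa/z),\qquad\phi(z)=\sum_{k>0}\phi_kz^k,
\]
with coefficients holomorphic in $\kappa$ and the $c_k$. For $|z|>|\kappa|/2\rho$ define
\begin{equation}\label{x}
L(z)=z\,e^{\phi_0+2\phi(\kappa/z)},\qquad x(z)=\frac{L(z)}{G(y(z))}.
\end{equation}
In the annulus $x=z\,e^{\phi(\kappa/z)-\phi(z)}$. Therefore
\begin{equation}\label{sym}
x(\kappa/z)=\kappa/x(z),\qquad y(\kappa/z)=y(z).
\end{equation}
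The coefficients $c_k$ are fixed by the condition
\begin{equation}\label{string}
y(z)=S(L(z))+O(1/z),\qquad z\to\infty.
\end{equation}
At $\kappa=0$ these $K+1$ equations read $c_0=0$ and $c_k=p_kG(c_0)^k$. Their Jacobian equals $1$, so they have a unique solution holomorphic near $\kappa=0$. At $\kappa=0$ we recover $x=X$ and $y=S$.

Each $a\in R$ deforms to a simple zero $a(\kappa)$ of $dx/x$. From now on $\omega_{g,n}$ denotes the result of (\ref{TR}) for the points $a(\kappa)$ and
\begin{equation}\label{B}
\omega_{0,1}=y\,\frac{dx}x,\qquad
\omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}+\frac{\kappa\,dz_1dz_2}{(z_1z_2-\kappa)^2}.
\end{equation}
No residues are taken at the mirror points $\kappa/a(\kappa)$.

In each variable a stable $\omega_{g,n}$ is a finite linear combination of derivatives of $\omega_{0,2}$ with the other argument at the points $a(\kappa)$. It is therefore rational, with poles only at $a(\kappa)$ and $\kappa/a(\kappa)$. The forms (\ref{B}) change sign under $z_1\mapsto\kappa/z_1$, and hence so do all $\omega_{g,n}$. All of them depend holomorphically on $\kappa$.

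\begin{Theorem}\label{Th-TR}
Assume {\rm(G1)} and {\rm(G2)}. There is $t_0>0$ such that for $|t|<t_0$ and all $g\ge0$, $n\ge1$
\begin{equation}\label{C-TR}
C_g(m_1,\dots,m_n)=\oint\!\cdots\!\oint\omega_{g,n}(z_1,\dots,z_n)\prod_{i=1}^nx(z_i)^{-m_i},
\end{equation}
where the contours are circles of radii $\rho<\rho_1<\dots<\rho_n<3\rho/2$. Every series $F_\chi$ converges for $|t|<t_0$ and is given by (\ref{main}). The term with $n=0$ in (\ref{main}) is the function $\omega_{g,0}$ which vanishes at $t=0$ and satisfies
\[
t\partial_t\,\omega_{g,0}=\oint\!\!\oint\frac{\kappa}{x(z_1)x(z_2)-\kappa}\Bigl(\omega_{g-1,2}(z_1,z_2)+\sum_{g_1+g_2=g}\omega_{g_1,1}(z_1)\,\omega_{g_2,1}(z_2)\Bigr).
\]
\end{Theorem}

\begin{Remark}
For fixed $G$ and $K\ge2$ the assumptions hold for almost all $\bp$. The pole at $\infty$ is then automatic, and (G2) is clearly generic. The simplicity of the zeros follows from Sard's theorem, because $S(z)$ and $S'(z)$ can be varied independently at any $z\ne0$. Each coefficient of $F_\chi$ is a polynomial in $\bp$ and in finitely many Taylor coefficients of $G$. Thus Theorem \ref{Th-TR} determines the weighted Hurwitz numbers of \cite{NO1,NO2} for every profile and every power series $G$ with $G(0)=1$: one replaces $G$ by a Taylor polynomial.
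\end{Remark}

\section{Loop equations and the proof of Theorem \ref{Th-TR}}\label{S-proof}

We show that both sides of (\ref{C-TR}) come from solutions of one problem, and that this problem has only one solution.

\subsection{Admissible families}

Let $\Sigma=\mathbb{CP}^1\setminus(R\cup\{0\})$, with coordinate $w$. Consider a family $\Omega_{g,n}(w_1,\dots,w_n)$, $g\ge0$, $n\ge1$, of formal power series in $\kappa$ whose coefficients are $n$-differentials. We call it \emph{admissible} if the following conditions hold coefficientwise.
\begin{itemize}
\item[(A)] The differences $\Omega_{g,n}-\omega^0_{g,n}$ are holomorphic on $\Sigma^n$, and $\Omega_{0,1}=\omega^0_{0,1}+O(\kappa)$.
\item[(B)] The loop equations hold at each $a\in R$, for the local involution $\sigma$ of $X$.
\item[(C)] For $m>0$ and generic $w_I$,
\[
\res_{w=0}X(w)^m\,\Omega_{g,n+1}(w,w_I)=\kappa^m\res_{w=0}X(w)^{-m}\,\Omega_{g,n+1}(w,w_I).
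\]
\end{itemize}

\begin{Lemma}\label{L-unique}
There is at most one admissible family.
\end{Lemma}

\begin{proof}
Suppose that two admissible families differ. Take $(g,n)$ with the least $2g-2+n$ at which they differ, and write the difference as $\kappa^j\delta+O(\kappa^{j+1})$ with $\delta\ne0$. By (A) we have $j\ge1$ if $(g,n)=(0,1)$. Fix generic values of all variables but the first, and write $\delta=f(w)\,dX/X$. By (A) the form $\delta$ is holomorphic on $\Sigma$.

Subtract the loop equations of the two families and take the coefficient of $\kappa^j$. We find that
\[
f(w)+f(\sigma w)\qquad\text{and}\qquad S(w)f(\sigma w)+S(\sigma w)f(w)
\]
are holomorphic at $a\in R$. Then so is $(S(\sigma w)-S(w))f(w)$. As $S'(a)\neq0$, the function $f$ has at most a simple pole at $a$, and $\delta$ is holomorphic there.

Condition (C) gives $\res_{w=0}X^m\delta=0$ for all $m>0$. So $\delta$ has at most a simple pole at $0$, and no other poles on $\mathbb{CP}^1$. Hence $\delta=0$, a contradiction.
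\end{proof}

\subsection{The family given by Hurwitz numbers}

Introduce the current $\alpha(w)$ and the series $\Xi(w)$:
\[
\alpha(w)=\sum_{m>0}\bigl(X^m\alpha_m+X^{-m}\xi_m\bigr)\frac{dX}X,\qquad
\Xi(w)=\sum_{m>0}\frac{\xi_m}m X^{-m},\qquad X=X(w).
\]
For a non-empty set $I$ of $n$ indices put
\[
\Omega^\xi(w_I)=\sum_{g,k\ge0}\frac{\hbar^{2g-2+n+k}}{k!}\res_{v_1=0}\cdots\res_{v_k=0}\,\omega^0_{g,n+k}(w_I,v_1,\dots,v_k)\,\Xi(v_1)\cdots\Xi(v_k).
\]
Its coefficients, as a series in $\xi$ and $\hbar$, are rational in $w_I$. Put $\M^\xi(w_I)=\sum_\pi\prod_{J\in\pi}\Omega^\xi(w_J)$, where $\pi$ runs over the set partitions of $I$. Then
\begin{equation}\label{Wick}
\alpha(w_1)\cdots\alpha(w_n)\,Z=Z\,\M^\xi(w_1,\dots,w_n),
\end{equation}
with the right side expanded near the origin in the domain $|w_1|\ll\dots\ll|w_n|$.

Indeed, normal ordering of the left side produces the contractions $dX_idX_j/(X_i-X_j)^2$, the multiplication operators $\sum_m\xi_mX^{-m}dX/X$, and derivatives of $\log Z$. By Proposition \ref{P-sphere}, the derivatives give all of $\Omega^\xi$ except the contribution of the term $dX_1dX_2/(X_1-X_2)^2$ in $\omega^0_{0,2}$. This term gives the contractions when $(n,k)=(2,0)$, and the multiplication operators when $(n,k)=(1,1)$.

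Now define $\M$ and $\Omega$ by
\[
\M(w_I)=\frac{\E\bigl[Z\,\M^\xi(w_I)\bigr]}{\E Z}=\sum_\pi\prod_{J\in\pi}\Omega(w_J).
\]
By Wick's theorem $\Omega(w_I)$ is a sum over connected graphs. The vertices are terms of $\log Z$ or of the $\Omega^\xi(w_J)$, and each $w_i$ occurs exactly once. Every edge carries a positive power of $\kappa$, so finitely many graphs contribute to each coefficient. Counting powers of $\hbar$ as in Section \ref{S-weighted} gives $\Omega(w_1,\dots,w_n)=\sum_{g\ge0}\hbar^{2g-2+n}\Omega_{g,n}$.

\begin{Lemma}\label{L-Hurwitz}
The family $\Omega_{g,n}$ is admissible, and
\begin{equation}\label{C-res}
C_g(m_1,\dots,m_n)=\res_{w_n=0}\cdots\res_{w_1=0}\,\Omega_{g,n}\prod_{i=1}^nX(w_i)^{-m_i}.
\end{equation}
\end{Lemma}

\begin{proof}
(A) The graph without edges gives $\omega^0_{g,n}$, and the other graphs are $O(\kappa)$. In a graph with edges, the vertex carrying $w_i$ is of one of two kinds. It may be stable, and then its poles in $w_i$ lie in $R$. Or it is a residue of $\omega^0_{0,2}(w_i,v)X(v)^{-m}$ at $v=0$, and then its only pole is $w_i=0$.

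(B) Put
\[
\Q^\xi_I(w)=\Omega^\xi(w,\sigma w,w_I)+\sum_{I_1\sqcup I_2=I}\Omega^\xi(w,w_{I_1})\,\Omega^\xi(\sigma w,w_{I_2}).
\]
This is obtained from the expressions $\Q$ for the family $\omega^0$ by taking residues in the variables $v_j$. So it vanishes to second order at $a$. Sorting set partitions by the blocks that contain $w$ and $\sigma w$, we get
\begin{equation}\label{sort}
\M^\xi(w,\sigma w,w_I)=\sum_{J\subset I}\Q^\xi_J(w)\,\M^\xi(w_{I\setminus J}).
\end{equation}
Hence $\M^\xi(w,\sigma w,w_I)$ vanishes to second order at $a$. So does $\M(w,\sigma w,w_I)$, since each of its coefficients is a finite linear combination of coefficients of $\M^\xi$. The identity (\ref{sort}) also holds with the superscripts $\xi$ removed. Induction on $|I|$ now gives the quadratic loop equations for $\Omega$. The linear ones follow in the same way from
\begin{equation}\label{sort1}
\M(w,w_I)=\sum_{J\subset I}\Omega(w,w_J)\,\M(w_{I\setminus J})
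\end{equation}
and its version with superscripts.

(C) We have $\res_{w=0}X^m\alpha(w)=\xi_m$ and $\res_{w=0}X^{-m}\alpha(w)=\alpha_m$. By (\ref{Wick}) and (\ref{parts}), the series $\M(w,w_I)$ satisfies (C). By (\ref{sort1}) and induction, so does $\Omega(w,w_I)$.

Finally, the iterated residue in (\ref{C-res}) takes $\M$ to $\E[\alpha_{m_1}\cdots\alpha_{m_n}Z]/\E Z$. Passing to cumulants on both sides gives (\ref{C-res}).
\end{proof}

\subsection{The family given by the recursion}

To compare the curves for different $\kappa$ we keep $x$ fixed.

\begin{Lemma}\label{L-flow}
Let $\mathcal U\subset\Sigma$ be compact. For small $\kappa$ there is an injective holomorphic map $w\mapsto z(w,\kappa)$ of a neighbourhood of $\mathcal U$ into $\mathbb{CP}^1$, holomorphic in $\kappa$, with $z(w,0)=w$ and $x(z(w,\kappa))=X(w)$. The pull-back of $\omega_{0,1}$ differs from $\omega^0_{0,1}$ by a holomorphic form.
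\end{Lemma}

\begin{proof}
We take the flow, in the time $\kappa$, of the vector field
\[
-\frac{\partial_\kappa\log x}{\partial_z\log x}\,\frac\partial{\partial z}.
\]
It preserves $x$. We must check that the field is holomorphic near $\mathcal U\times\{0\}$. This is clear where $dX/X$ has no pole.

Near a finite pole in $\Sigma$, (G2) gives $x=(z-b(\kappa))^k\,h(z,\kappa)$ with $k\ne0$ and $h$ holomorphic and non-zero. Then $\partial_z\log x$ has a simple pole at $b(\kappa)$, and $\partial_\kappa\log x$ has at most a simple pole.

Near $\infty$ we have $\log x=-\beta y+\nu\log z+(\text{holomorphic})$, with an integer $\nu$ independent of $\kappa$. If $\beta\ne0$, then $d\log x$ has a pole of order $K+1$ and $\partial_\kappa\log x=O(z^K)$. If $\beta=0$, then $\nu\ne0$ by (G1), so $d\log x$ has a simple pole and $\partial_\kappa\log x=O(1)$. In all cases the field is holomorphic.

The $\kappa$-derivative of the pull-back of $y\,d\log x$ is the pull-back of
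\[
\partial_\kappa y\;d\log x-\partial_\kappa\log x\;dy=\partial_\kappa y\;d\log L-\partial_\kappa\log L\;dy .
\]
The equality holds because $\log x-\log L$ is a function of $y$ alone. The right side is holomorphic at finite points. It does not change if $y$ is replaced by $y-S(L)$, which is $O(1/z)$ by (\ref{string}). So it is holomorphic at $\infty$ too.
\end{proof}

Pull back $\omega_{g,n}$ by this map in each variable and expand in powers of $\kappa$. Since $\mathcal U$ is arbitrary, we get a family $\widetilde\Omega_{g,n}$ with coefficients defined on $\Sigma^n$.

\begin{Lemma}\label{L-TR}
The family $\widetilde\Omega_{g,n}$ is admissible.
\end{Lemma}

\begin{proof}
(A) For $(0,1)$ this is Lemma \ref{L-flow}. For $(0,2)$, the polar part $dz_1dz_2/(z_1-z_2)^2$ is preserved by an injective holomorphic change of coordinate, and the divisor $z_1z_2=\kappa$ stays away from $\mathcal U\times\mathcal U$. The poles of the stable differentials tend to $R\cup\{0\}$ as $\kappa\to0$.

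(B) The expressions $\mathcal L_{g,I}$ and $\Q_{g,I}$ for $\omega$ are invariant under the local involution at $a(\kappa)$. By the loop equations they have the form $f(x,\kappa)\,dx$ and $f(x,\kappa)\,dx^2$, with functions $f$ holomorphic for $x$ in a fixed disc around $X(a)$. On a small annulus around $a$ the map $z(w,\kappa)$ intertwines the two local involutions, because it preserves $x$. The pull-back replaces $x$ by $X(w)$, and the other arguments by $z(w_i,\kappa)$. By Cauchy's formula the Taylor coefficients in $\kappa$ are of the form $f_j(X)\,dX$ and $f_j(X)\,dX^2$, with $f_j$ holomorphic at $X(a)$. This is (B).

(C) Choose $0<\varrho<\min(\rho,|w_i|)$. The two residues in (C) are the Taylor series of
\[
\oint_{|z|=\varrho}x^{\pm m}\,\omega_{g,n+1}(z,z_I),\qquad z_i=z(w_i,\kappa).
\]
For small $\kappa\neq0$ the integrands are holomorphic in $|\kappa|/\varrho\le|z|\le\varrho$. The substitution $z\mapsto\kappa/z$ exchanges the boundary circles of this annulus and reverses their orientation. By (\ref{sym}) and anti-invariance it takes $x^m\omega_{g,n+1}$ to $-\kappa^mx^{-m}\omega_{g,n+1}$. This proves (C).
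\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-TR}]
Lemmas \ref{L-unique}, \ref{L-Hurwitz} and \ref{L-TR} give $\Omega_{g,n}=\widetilde\Omega_{g,n}$. So (\ref{C-res}) is the Taylor series of the integral in (\ref{C-TR}). Choose $t_0$ so that for $|t|<t_0$ the curve is defined, the points $a(\kappa)$ and $\kappa/a(\kappa)$ avoid the annulus $\rho\le|z|\le3\rho/2$, and $|x|>t_0$ on this annulus. This choice does not depend on $g$ and $n$. Substitute (\ref{C-TR}) into (\ref{F-C}) and (\ref{C-empty}). The sums over $m$ converge uniformly on the contours and give the stated kernels.
\end{proof}

\section{Simple coverings and Kepler's equation}\label{S-simple}

From now on $G(y)=e^y$ and $\bp=(1,0,0,\dots)$. Then
\[
F_\chi=\sum_dh_{\chi,d}\,\frac{t^d}{(d-\chi)!},
\]
where $h_{\chi,d}$ counts connected $d$-fold coverings with $d-\chi$ simple branch points. By (\ref{Frob}) the number of branch points is even, so $F_\chi(-t)=(-1)^\chi F_\chi(t)$.

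Here $X=ze^{-z}$, and (G1), (G2) hold. Condition (\ref{string}) gives $c_1=e^{c_0}$ and $c_0=2\kappa c_1^2$. Put $\ve=2tc_1$ and $z=te^{iE}$. The curve becomes
\begin{equation}\label{Kepler}
2t=\ve e^{-\ve^2/2},\qquad y=\frac{\ve^2}2+\ve\cos E,\qquad x=te^{iM},\qquad M=E-\ve\sin E .
\end{equation}
The last relation is Kepler's equation for an orbit of eccentricity $\ve$. We put
\[
D=t\frac d{dt}=\frac\ve{1-\ve^2}\frac d{d\ve},\qquad
\Phi(\ve)=\frac1{2\pi}\int_0^\pi\frac{\sin E\;dE}{\sin(E-\ve\sin E)},
\]
and write $J_m$ for the Bessel functions.

\begin{Theorem}\label{Th-simple}
The simple coverings of $\RP$ by the sphere and by $\RP$ are counted by
\[
DF_2=\frac{\ve^2}4-\frac{\ve^4}8,\qquad
DF_1=\sum_{m\ \rm odd}\frac{J_m(m\ve)}m=\int_0^\ve\Phi .
\]
For $\chi\le0$ the series $DF_\chi$ is a polynomial with rational coefficients in $\ve$, $(1-\ve^2)^{-1}$, $\Phi$ and the derivatives of $\Phi$. It is computed recursively from the equation
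\begin{equation}\label{W}
2(1-\hbar\partial_\hbar)W+\Bigl(\hbar D\coth\frac{\hbar D}2-2\Bigr)DW+(DW)^2=2t^2\exp\Bigl(\frac2\hbar\sinh(\hbar D)\,W\Bigr)
\end{equation}
for the series $W=2\hbar\sinh(\hbar D/2)\,\F=\sum_{k\ge0}\hbar^kW_k$.
\end{Theorem}

\begin{proof}
\emph{The series $F_1$.} We use Theorem \ref{Th-TR} and move the contour to $|z|=|t|$. Integration by parts and Bessel's integral give
\[
t^mC_0(m)=\frac1{2\pi}\int_0^{2\pi}y\,e^{-imM}dM=\frac\ve{2\pi m}\int_0^{2\pi}\sin E\,\sin mM\;dE=\frac\ve m\,J_m'(m\ve).
\]
So $F_1=\sum_{m\ \rm odd}\ve J'_m(m\ve)/m^2$. Bessel's equation says that $D\bigl(\ve J_m'(m\ve)\bigr)=mJ_m(m\ve)$, which gives the series for $DF_1$.

This Kapteyn series converges locally uniformly near the interval $0\le\ve<1$, see (\ref{Kapteyn}) below. Its $\ve$-derivative is $\sum_{m\ \rm odd}\frac1{2\pi}\int_0^{2\pi}\sin E\sin mM\,dE$. Now
\[
\sum_{m\ \rm odd}r^m\sin mM=\frac{r(1+r^2)\sin M}{(1-r^2)^2+4r^2\sin^2M}\;\longrightarrow\;\frac1{2\sin M}\qquad(r\uparrow1),
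\]
and $\sin E/\sin M$ is bounded. By Abel's theorem and dominated convergence the derivative equals $\Phi$.

\emph{The equation.} We apply the Hirota equation (\ref{Hirota}) with $r(k)=e^{\hbar(k-1/2)}$ and $n=0$, at the point $(t/\hbar,0,0,\dots)$. There $\log\tau_n=e^{(n-1/2)\hbar D}\F$, and $p_1^2\partial_{p_1}^2=D^2-D$. Also $p_1^2\partial_{p_2}s_\lambda=\varphi_\lambda(\Gamma)s_\lambda$ at this point. So $p_1^2\partial_{p_2}$ multiplies the term $t^d\hbar^{-\chi}$ of $\F$ by $(d-\chi)/\hbar$. We obtain
\begin{multline*}
2\cosh\tfrac{\hbar D}2\,(D^2-D)\F+\bigl(2\sinh\tfrac{\hbar D}2\,D\F\bigr)^2-\tfrac4\hbar\sinh\tfrac{\hbar D}2\,(D+\hbar\partial_\hbar)\F\\
=\frac{2t^2}{\hbar^2}\exp\bigl(4\sinh(\hbar D)\sinh\tfrac{\hbar D}2\,\F\bigr).
\end{multline*}
Multiply by $\hbar^2$ and use
\[
\hbar\partial_\hbar W=W+\hbar^2D\cosh\tfrac{\hbar D}2\,\F+2\hbar\sinh\tfrac{\hbar D}2\;\hbar\partial_\hbar\F .
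\]
The result is (\ref{W}).

\emph{The recursion.} We have $W_0=DF_2$ and $W_1=DF_1$. At order $\hbar^0$, equation (\ref{W}) reads $2W_0+(DW_0)^2=2t^2e^{2DW_0}$. It determines the coefficients of $W_0$ one by one. It is solved by $W_0=\ve^2/4-\ve^4/8$, for which $DW_0=\ve^2/2$.

At order $\hbar^k$, $k\ge1$, the unknown $W_k$ occurs only in the combination
\begin{equation}\label{cancel}
2(1-k)W_k+\bigl(2DW_0-4t^2e^{2DW_0}\bigr)DW_k=2(1-k)W_k .
\end{equation}
So for $k\ge2$ the series $W_k$ is a polynomial in $\ve^2$ and the $D^jW_i$ with $j\ge1$ and $i<k$. Since $DW_1=\ve\Phi/(1-\ve^2)$, it lies in the stated ring. The same is true of $DF_{2-k}$, because
\begin{equation}\label{F-W}
\hbar^2D\F=\frac{\hbar D/2}{\sinh(\hbar D/2)}\,W. \qedhere
\end{equation}
\end{proof}

\begin{Remark}
By (\ref{cancel}), equation (\ref{W}) leaves $W_1$ free. This is the input that Theorem \ref{Th-TR} adds to the BKP equation.
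\end{Remark}

{\bf Example.} The coverings by the torus and the Klein bottle together are counted by
\[
DF_0=\frac{\ve^2\,\Phi^2}{2(1-\ve^2)}+\frac{\ve^2(3+\ve^2)}{24(1-\ve^2)^2}.
\]
Since $\Phi=\frac12+\frac38\ve^2+\cdots$, we get $DF_1=t+3t^3+\cdots$ and $DF_0=t^2+\frac{41}3t^4+\cdots$. Thus $h_{1,3}=2$, $h_{0,2}=1$ and $h_{0,4}=82$, in agreement with (\ref{Frob}).

\section{Coverings of large degree}\label{S-as}

Write $h_{\chi,d}=h^{\rm or}_{\chi,d}+h^{\rm no}_{\chi,d}$ and $\F=\F^{\rm or}+\F^{\rm no}$, according to whether the covering surface is orientable or not. Define the formal series
\[
U=\sum_{j\ge0}u_j\eta^{2j}s^{(1-5j)/2},\qquad V=\sum_{j\ge0}v_j\eta^js^{(1-5j)/4},\qquad u_0=1,\quad v_0=-\sqrt3,
\]
by the Painlev\'e I and Riccati equations
\begin{equation}\label{PI}
U^2-\frac{\eta^2}6\,U''=s,\qquad 2\eta V'=V^2-3U,
\end{equation}
where a prime means $\partial_s$. Put
\[
\mathsf t_g=-\frac{u_g}{2^{g-2}\,\Gamma\bigl(\frac{5g-1}2\bigr)}\quad(g=0,1,2,\dots),\qquad
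\mathsf p_g=\frac{v_{2g-1}}{2^{g-2}\,\Gamma\bigl(\frac{5g-3}2\bigr)}\quad(g=\tfrac12,1,\tfrac32,\dots).
\]
These are the positive constants of Bender and Canfield \cite{BC}. For $\mathsf t_g$ see \cite{GLM}; the formula for $\mathsf p_g$ was conjectured in \cite{GM} and proved in \cite{Car}. For instance, $\mathsf t_1=1/24$ and $\mathsf p_1=1/2$.

\begin{Theorem}\label{Th-as}
Fix $\chi=2-2g$, and let $d\to\infty$ with $d\equiv\chi\pmod2$. Then
\begin{align*}
h^{\rm no}_{\chi,d}&=\bigl(\tfrac12\mathsf p_g+O(d^{-1/4})\bigr)\,(d-\chi)!\;d^{(5g-7)/2}\,(2\sqrt e)^d, & g&=\tfrac12,1,\tfrac32,\dots,\\
h^{\rm or}_{\chi,d}&=\bigl(\tfrac12\mathsf t_g+O(d^{-1/4})\bigr)\,(d-\chi)!\;d^{(5g-7)/2}\,(2\sqrt e)^d, & g&=0,1,2,\dots
\end{align*}
\end{Theorem}

The second formula reduces to the known asymptotics for the sphere \cite{DYZ}. We include its proof because the first formula is obtained by subtraction.

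\begin{Corollary}
For an integer $g\ge1$, the proportion of orientable surfaces among the simple connected coverings of $\RP$ with $\chi=2-2g$ tends to $\mathsf t_g/(\mathsf t_g+\mathsf p_g)$. In particular, coverings by the Klein bottle are asymptotically twelve times as numerous as coverings by the torus.
\end{Corollary}

\subsection{Singularities}

Put $t_c=1/(2\sqrt e)$. Let $\mathcal A$ be the set of even or odd power series in $t$ with the following two properties. They continue holomorphically to every point of the disc $|t|\le t_c$ except $\pm t_c$. Near $t_c$ they are convergent Laurent series in $s^{1/4}$ with finite principal part, where $s=\log(t_c/t)$. The set $\mathcal A$ is closed under products, under sums of series of equal parity, and under $D=-\partial_s$.

\begin{Lemma}\label{L-sing}
The series $\ve$, $(1-\ve^2)^{-1}$ and all $W_k$ belong to $\mathcal A$. Near $t_c$,
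\[
W_0=\frac18-\frac s2+\frac23s^{3/2}+O(s^2),\qquad
W_1=W_1(t_c)-\frac{\sqrt6}2\,s^{1/4}+O(s^{1/2}).
\]
\end{Lemma}

\begin{proof}
By (\ref{Kepler}), $\ve^2=\sum_{k\ge1}k^{k-1}(4t^2)^k/k!$ is the tree function of $4t^2$. Hence $\ve\in\mathcal A$, and $|\ve|<1$ on the closed disc except at $\pm t_c$. Near $t_c$ it is a series in $s^{1/2}$ with $1-\ve=s^{1/2}+O(s)$. This gives the claims on $(1-\ve^2)^{-1}$ and $W_0$.

Kapteyn's inequality \cite[Section 8.7]{Wat} states that for $|\ve|<1$
\begin{equation}\label{Kapteyn}
|J_m(m\ve)|\le|\Lambda|^m,\qquad\Lambda=\frac{\ve\,e^{\sqrt{1-\ve^2}}}{1+\sqrt{1-\ve^2}}.
\end{equation}
We have $D\log\Lambda=(1-\ve^2)^{-1/2}$, a series in $t^2$ with positive coefficients. Also $\Lambda=1$ at $t=t_c$. Therefore $|\Lambda|<1$ on the closed disc except at $\pm t_c$, and $W_1$ is holomorphic near every such point.

Next let $\ve$ be close to $1$. The function $\sin M/\sin E$ is even in $E$, and holomorphic for $E$ near $[-\pi,\pi]$. At $\ve=1$ its only zero on this segment is $E=0$, where it has the expansion $(1-\ve)+E^2/6+\cdots$. So
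\[
\frac{\sin E}{\sin M}=\frac{\mu(\ve)}{E^2+\nu(\ve)}+(\text{holomorphic}),
\]
with $\mu$ and $\nu$ holomorphic, $\mu(1)=6$ and $\nu=6(1-\ve)+O((1-\ve)^2)$. The integral of $1/(E^2+\nu)$ over $[-\pi,\pi]$ is $\pi/\sqrt\nu$ plus a function holomorphic at $\nu=0$. Thus
\[
\Phi=\frac\mu{4\sqrt\nu}+(\text{holomorphic})=\frac{\sqrt6}4(1-\ve)^{-1/2}+O(1).
\]
Integration shows that $W_1$ is a convergent series in $(1-\ve)^{1/2}$, hence in $s^{1/4}$, with the stated first terms. The recursion of Theorem \ref{Th-simple} then gives $W_k\in\mathcal A$ for all $k$.
\end{proof}

\subsection{The leading terms}

Put $\eta=\hbar/\sqrt2$. Give the monomial $\hbar^ks^a$ the weight $a+5k/4$. We write $O_c$ for any series whose monomials all have weight at least $c$. The operator $\hbar^2\partial_s^2$ raises the weight by $1/2$, and $U$ and $\eta V'$ are homogeneous of weight $1/2$.

\begin{Lemma}\label{L-scaling}
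All $D^2F_\chi$ and $D^2F^{\rm or}_\chi$ belong to $\mathcal A$, and
\[
\hbar^2D^2\F=\tfrac12-U-\eta V'+O_{3/4},\qquad\hbar^2D^2\F^{\rm or}=\tfrac12-U+O_{3/4}.
\]
\end{Lemma}

\begin{proof}
\emph{All coverings.} We have $D^2F_\chi\in\mathcal A$ by Lemma \ref{L-sing} and (\ref{F-W}). Write
\[
W=\tfrac18+\hbar W_1(t_c)-\tfrac s2+\tW,\qquad f=D\tW=-\tW'.
\]
Equation (\ref{W}) becomes
\begin{gather*}
2(1-\hbar\partial_\hbar)\tW=\tfrac12(e^\Theta-1)+s-f-f^2-\tfrac{\hbar^2}6f''+\tfrac{\hbar^4}{360}f''''-\cdots,\\
\Theta=2f-2s+\tfrac{\hbar^2}3f''+\tfrac{\hbar^4}{60}f''''+\cdots .
\end{gather*}
For any series $f=O_{1/2}$ the terms $f$, $s$, $f^2$ and $\hbar^2f''$ cancel, and the right side equals
\begin{equation}\label{reduced}
\tfrac{\hbar^4}{90}f''''+\tfrac{\hbar^2}3ff''+\tfrac23f^3-2sf+O_2 .
\end{equation}

We claim that $\tW=O_{3/2}$. For the coefficients of $\hbar^0$ and $\hbar^1$ this is Lemma \ref{L-sing}. Let $k\ge2$. By (\ref{cancel}), the coefficient of $\hbar^k$ on the right side can be computed with $f$ truncated below $\hbar^k$. By induction this truncation is $O_{1/2}$, so (\ref{reduced}) is $O_{3/2}$. This proves the claim.

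Now take the part of weight exactly $3/2$, and keep the letters $\tW$ and $f$ for the homogeneous parts. They satisfy the equation with right side (\ref{reduced}), the term $O_2$ being omitted. At order $\hbar^k$ the coefficient $f_k$ enters the right side only through $(2f_0^2-2s)f_k=0$. So the homogeneous solution is determined by its first two terms $\frac23s^{3/2}-\frac{\sqrt6}2\hbar s^{1/4}$.

Homogeneity gives $\hbar\partial_\hbar\tW=\frac65\tW+\frac45sf$. With a dot for $\eta\partial_s$, the equation takes the form
\begin{equation}\label{SK}
\ddddot f+15f\ddot f+15f^3=9\,(sf-\tW).
\end{equation}
By Appendix \ref{A-PI} it has the homogeneous solution
\begin{equation}\label{solution}
\tW=\tfrac1{12}\dot U^2-\tfrac13U^3+sU+\eta V,\qquad f=-U-\eta V'.
\end{equation}
The first two terms of this solution are $\frac23s^{3/2}-\sqrt3\,\eta s^{1/4}$, as required. Together with (\ref{F-W}) this proves the first formula.

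\emph{Orientable coverings.} An orientation of the covering surface is the same thing as a lift of the covering to the sphere. The lift has degree $d/2$. It has a simple branch point at one of the two preimages of each of the $b=d-\chi$ given points. So $2h^{\rm or}_{\chi,d}=2^bH_{g,d/2}$, where $H_{g,k}$ are the connected simple Hurwitz numbers of the sphere.

The series $\mathcal G(Q)=\sum H_{g,k}Q^k\beta^b/b!$ satisfies the Toda equation \cite{Pan,Ok}
\[
(Q\partial_Q)^2\mathcal G=Q\exp\bigl(\mathcal G(Qe^\beta)+\mathcal G(Qe^{-\beta})-2\mathcal G(Q)\bigr).
\]
We have $\F^{\rm or}=\frac12\mathcal G$ at $Q=t^2/\hbar^2$, $\beta=2\hbar$. For $Y=\hbar^2D^2\F^{\rm or}=\sum_g\hbar^{2g}Y_g$ this gives
\[
Y=2t^2\exp\Bigl(2\Bigl(\frac{\sinh(\hbar D/2)}{\hbar D/2}\Bigr)^2Y\Bigr).
\]
So $Y_0=\ve^2/2$. For $g\ge1$, the series $(1-\ve^2)Y_g$ is $\ve^2$ times a polynomial in the earlier $Y_j$ and their derivatives. Hence $Y_g\in\mathcal A$.

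Put $Y=\frac12+f$ and take logarithms:
\[
\log(1+2f)-2f=-2s+\tfrac{\hbar^2}6f''+\cdots .
\]
The coefficient $f_g$ enters at order $\hbar^{2g}$ with the factor $2(1-\ve^2)/\ve^2$, which has order $s^{1/2}$. By induction the other terms are $O_1$. So $f=O_{1/2}$. Its part of weight $1/2$ satisfies $f^2+\frac{\hbar^2}{12}f''=s$ and begins with $-s^{1/2}$. By (\ref{PI}) this part is $-U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-as}]
Take the coefficient of $\hbar^{2g}$ in Lemma \ref{L-scaling}, and put $\gamma=(5g-1)/2$. Then
\begin{align*}
D^2F^{\rm no}_{2-2g}&=2^{-g}(\gamma-1)\,v_{2g-1}\,s^{-\gamma}+O(s^{1/4-\gamma}),\\
D^2F^{\rm or}_{2-2g}&=\tfrac12\delta_{g,0}-2^{-g}u_g\,s^{-\gamma}+O(s^{1/4-\gamma}).
\end{align*}
Both series lie in $\mathcal A$, so the transfer theorem \cite[Theorem VI.5]{FS} applies. A term $s^{-\gamma}$ contributes $t_c^{-d}d^{\gamma-1}/\Gamma(\gamma)$ to the coefficient of $t^d$, with relative error $O(1/d)$. The remainders contribute $O(t_c^{-d}d^{\gamma-5/4})$. For $d\equiv\chi\pmod 2$ the singularity $-t_c$ gives the same contribution as $t_c$. Dividing by $d^2$ and using the definitions of $\mathsf p_g$ and $\mathsf t_g$, we obtain the theorem.
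\end{proof}

\appendix
\section{Appendices}

\subsection{The Hirota equation}

Let $r$ be a function on $\mathbb Z$ without zeros, and let $\tau_n(\bp)=\sum_\lambda s_\lambda(\bp)\prod_{(i,j)\in\lambda}r(n+j-i)$. In terms of Hirota derivatives,
\begin{equation}\label{Hirota}
\bigl(D_{p_1}^2-2D_{p_2}\bigr)\,\tau_{n+1}\cdot\tau_n=2\,r(n)\,r(n+1)\,\tau_{n+2}\,\tau_{n-1}.
\end{equation}
This is the first BKP equation \cite{KvdL,OST,NO2}. We derive it here to fix the constants.

Put $T(z)=\sum_m(p'_m-p_m)z^m/m$ and $[z]=(z,z^2,\dots)$. The BKP bilinear identity is
\begin{multline*}
\oint z^{n'-n-2}e^{T(z)}\,\hat\tau_{n'-1}(\bp'-[z^{-1}])\,\hat\tau_{n+1}(\bp+[z^{-1}])\,dz\\
+\oint z^{n-n'-2}e^{-T(z)}\,\hat\tau_{n'+1}(\bp'+[z^{-1}])\,\hat\tau_{n-1}(\bp-[z^{-1}])\,dz
=\frac{1-(-1)^{n'-n}}2\,\hat\tau_{n'}(\bp')\,\hat\tau_n(\bp),
\end{multline*}
with integrals over a large circle.

First let every $\hat\tau_n$ be the function (\ref{Littlewood}). Divide by $\hat\tau(\bp')\hat\tau(\bp)$ and substitute $z\mapsto1/z$ in the second integral. The left side becomes the sum of the residues of $z^{n'-n}e^{T(z)-T(1/z)}dz/(z^2-1)$ at $z=\pm1$. So the identity holds in this case.

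In the fermionic Fock space the two integrals are the operators $\sum_k\psi_k\otimes\psi_k^\dag$ and $\sum_k\psi^\dag_k\otimes\psi_k$. They commute with the tensor square of any diagonal element of $GL_\infty$. Hence the identity also holds for $\hat\tau_n=g_n\tau_n$, where $g_{n+1}g_{n-1}/g_n^2=r(n)$. Take $n'=n+1$ and the term linear in $p_2'-p_2$. This gives (\ref{Hirota}).

\subsection{The solution of equation (\ref{SK})}\label{A-PI}

Put $P=\dot U$. By (\ref{PI}),
\[
\dot P=6(U^2-s),\qquad\dot V=\tfrac12(V^2-3U),\qquad\dot s=\eta .
\]
For $\tW$ given by (\ref{solution}) these rules yield $\tW'=U+\dot V$, so $f=-\tW'=\frac12(U-V^2)$. Differentiating, we get
\begin{align*}
\dot f&=\tfrac12\bigl(P+3UV-V^3\bigr),\\
\ddot f&=\tfrac34\bigl(U^2+4UV^2-V^4+2PV-4s\bigr),\\
\dddot f&=\tfrac34\bigl(5PV^2-UP+10UV^3-2V^5-12sV-4\eta\bigr),\\
\ddddot f&=\tfrac34\bigl(-P^2-6U^3-15U^2V^2+30UV^4-5V^6-15(U-V^2)PV+24sU-36sV^2-12\eta V\bigr).
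\end{align*}
On the other hand,
\[
15f\ddot f+15f^3=\tfrac34\bigl(10U^3+15U^2V^2-30UV^4+5V^6+15(U-V^2)PV-30s(U-V^2)\bigr).
\]
The sum of the last two expressions is $\frac34(4U^3-P^2-6sU-6sV^2-12\eta V)$, which equals $9(sf-\tW)$.

\end{document}
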